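# Deflection angles of timelike rays to all orders and their exact domain of convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** The weak field deflection angle of a null or timelike ray is a power series in $m/b$, where $m$ is the ADM mass and $b$ the impact parameter. We give every coefficient of this series in the Bardeen, Hayward, Janis-Newman-Winicour and Einstein-Born-Infeld spacetimes, and determine where it converges. The radius of convergence is found exactly for all charges and velocities in the first three spacetimes, with or without a horizon. In the fourth it is found for a range of charges and arbitrary Born-Infeld coupling. Besides the critical orbit, the radius can be set by a circular orbit at negative radius, by a complex circular orbit, or by a branch point of the metric. For every Bardeen or Hayward black hole, the series converges for all scattered rays if and only if $v\ge v_*$, where $c/5<v_*<c/4$. For any analytic static and spherically symmetric metric, the divergence for slow rays is removed exactly by one arctangent term. An explicit bound on the truncation error is also given.

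**Keywords:** deflection angle, gravitational lensing, timelike geodesics, radius of convergence

## I. Introduction

The bending of rays by a compact object underlies gravitational lensing. Neutrinos, and gravitational waves in some modified theories, move on timelike geodesics, so the bending angle is needed for general velocity $v$.

Duan, Hu, Huang and Jia [1] applied the perturbative method of Ref. [2] to the Bardeen, Hayward, Janis-Newman-Winicour (JNW) and Einstein-Born-Infeld (EBI) spacetimes. Their expansions end between the seventh and thirteenth orders in $m/b$. Comparison with numerical integration suggested that the series remain valid down to a few $m$ and fail near capture. Convergence was not proved.

All-order coefficient formulas based on Lagrange inversion are known from eikonal and post-Minkowskian scattering [3–7]. For light, full series have been obtained in the Schwarzschild and some charged spacetimes from Picard-Fuchs equations [8, 9]. Pantig and Övgün identified the photon orbit as the singularity governing the null Schwarzschild series [10], and bounded the error of a different expansion [11]. Bini and Di Russo resummed the timelike Schwarzschild angle order by order in the inverse momentum [12]. Other approaches use a reference potential [13] or the logarithm at the critical orbit [14, 15]. To our knowledge, these works give neither a general convergence criterion for timelike rays nor the domain of convergence in the four spacetimes of Ref. [1].

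In this work we supply both. The main tool is that the squared impact parameter, as a function of the complex pericentre, is a two-sheeted covering near infinity. Topology then allows at most one extra singularity, which can be located and removed.

Sec. II contains the general results, Sec. III treats the four spacetimes, and Sec. IV compares them. We use units $G=c=m=1$.

## II. Convergence of the perturbative deflection angle

Consider the metric
$$ds^2=-A\,dt^2+B\,dr^2+C\,(d\vartheta^2+\sin^2\vartheta\,d\varphi^2),$$
and put $u=1/r$, $x=1/b$, $w=1/v^2$ and $\epsilon=w-1$. We assume that $A$, $B$ and $C/r^2$ are analytic at $u=0$ and equal to 1 there, with $A=1-2u+\dots$. Define
$$H(u)=C\Big(\frac wA-\epsilon\Big),\qquad N=u^2H,\qquad W=\frac1u\sqrt{\frac BC}. \tag{1}$$
A ray with pericentre $1/u_1$ has $b^2=H(u_1)$. The critical points of $H$ are the circular orbits with the energy of the ray. The deflection angle is $I-\pi$, where [2]
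$$I(b)=2\int_0^{u_1}\frac{W\,du}{\sqrt{x^2N-u^2}}=\int_0^\pi G(x\sin\theta)\,d\theta,\qquad G(y)=W\,\frac yu\frac{du}{dy}=-\frac{2WH}{uH'}. \tag{2}$$
The second form follows by substituting $y=u/\sqrt N$. It shows that $I$ is real-analytic in $b$ as long as no circular orbit is reached.

Changing variables from $y$ back to $u$ in Cauchy's formula for the coefficients of $G$ gives
$$I=\sum_{n\ge0}I_nx^n,\qquad I_n=c_n\,[u^n]\,WN^{n/2},\qquad c_n=\int_0^\pi\sin^n\theta\,d\theta, \tag{3}$$
where $[u^n]$ extracts a Taylor coefficient. This is a form of the known formula [3–7]. Our object is
$$b_{\rm conv}=\limsup_{n\to\infty}|I_n|^{1/n}.$$
The series converges for $b>b_{\rm conv}$ and diverges for $b<b_{\rm conv}$. Since $c_n^{1/n}\to1$, the radius of convergence of $G$ is also $1/b_{\rm conv}$.

Let $D\ni0$ be a simply connected domain, symmetric about the real axis, in which $N$ and $W$ are holomorphic and $W\neq0$. Let $\Omega_b$ be the component of $\{u\in D:|H|>b^2\}$ containing $0$. Choose $b_0>0$ such that $\Omega_b$ has compact closure in $D$ for every $b>b_0$, and write $\Omega=\Omega_{b_0}$.

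**Theorem 1.**

(a) $H$ has at most one critical point $u_-$ in $\Omega$. If it exists, it is real, $H(u_-)=-b_-^2$ with $b_->b_0$, and $b_{\rm conv}=b_-$.

(b) If it does not exist, then $b_{\rm conv}\le b_0$. Equality holds if $G$ or $dG/dy$ is unbounded on $\Omega$. In particular it holds if $\partial\Omega$ contains a critical point of $H$ at which $W\ne0$.

(c) Let $b_1=b_-$ in case (a) and $b_1=b_0$ in case (b), and let $W_0=\sup_\Omega|W|$. For $b>b_1$ and $n\ge1$,
$$\Big|I(b)-\sum_{k<n}\frac{I_k}{b^k}\Big|\le\frac{21\,W_0\sqrt n}{(1-b_1/b)^2}\Big(\frac{b_1}b\Big)^n. \tag{4}$$

*Proof.* For $b>b_0$, the function $X=1/H$ maps $\Omega_b$ properly onto the disc $|X|<b^{-2}$. Its only zero is the double zero at $u=0$, so the degree is two.

For generic $b$, each boundary curve of $\Omega_b$ covers the boundary circle. There are thus at most two such curves, and the Euler characteristic $\chi$ of $\Omega_b$ is 1 or 0. By the Riemann-Hurwitz formula, $X$ has $2-\chi$ critical points. One is $u=0$. There is at most one other, and it is real by symmetry.

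For real $b>b_0$, let $u_1,u_2\in\Omega$ be the solutions of $H=b^2$. Their product is real, nonzero, continuous in $b$, and negative for large $b$. So they are always real and of opposite signs. Hence $H(u_-)$ cannot be positive, and the positive solution is the physical pericentre.

The domain $\Omega_{b_1}$ contains no critical point of $X$ except $0$, so it is simply connected. Therefore $y=u/\sqrt N$ maps it conformally onto $|y|<1/b_1$, and $G$ is holomorphic in that disc. By Eq. (2), $G$ is unbounded near a critical point of $H$ on $\partial\Omega_{b_1}$. This proves (a) and (b).

Since $u(y)$ is univalent, the Koebe distortion theorem [16] gives
$$\Big|\frac yu\frac{du}{dy}\Big|\le\frac{1+b_1|y|}{1-b_1|y|}.$$
Cauchy's estimate at $b_1|y|=n/(n+1)$, together with $c_n\le\sqrt{2\pi/n}$, yields $|I_n|\le e(2n+1)c_nW_0b_1^n\le21W_0\sqrt n\,b_1^n$. Summing the tail gives Eq. (4). ∎

The singularities due to $u_-$ lie at $b=\pm ib_-$, and they can be subtracted exactly.

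**Theorem 2.** Suppose that $u_-$ exists and is negative. Then
$$I(b)=\Big(1+\frac2\pi\arctan\frac{b_-}b\Big)\sum_{k\ge0}\frac{I_{2k}}{b^{2k}}+\sum_{k\ge0}\frac{J_k}{b^{2k+1}}, \tag{5}$$
where
$$J_k=I_{2k+1}-\frac2\pi\sum_{j=0}^k\frac{(-1)^jb_-^{2j+1}}{2j+1}\,I_{2k-2j}.$$
Both series converge for all $b>b_0$. If $u_->0$, the same holds with $b_-$ replaced by $-b_-$.

The proof is in the Appendix. If $u_-$ is absent, Eq. (5) holds trivially with any number $0\le b_-\le b_0$. In the examples we may therefore define $b_-^2$ as the maximum of $-H$ on a stated negative interval, with $b_-=0$ if that maximum is negative.

The simplest choice of $D$ is a disc. The following lemma extends the saddle point method for Lagrange inversion [17] to complex saddles.

**Lemma 3.** Let $N,W$ be holomorphic and $W\ne0$ for $|u|<\rho_0$, and put $\mu(\rho)=\max_{|u|=\rho}|H|$.

(i) For any $\rho<\rho_0$, Theorems 1 and 2 apply with $b_0^2=\mu(\rho)$ and $\Omega=\{|u|<\rho:|H|>b_0^2\}$.

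(ii) Suppose that $\mu$ has its minimum $b_*^2$ at $\rho_*<\rho_0$, and that $|H|=b_*^2$ on that circle only at $u_*$ and $\bar u_*$. Then $H'(u_*)=0$ and $b_{\rm conv}=\max(b_*,b_-)$.

*Proof.* By the maximum principle, every component of the set in (i) contains the pole $u=0$. This proves (i).

In (ii), the angular derivative of $|H|$ vanishes at $u_*$. So does the radial derivative, since otherwise a small change of $\rho$ would lower $\mu$. At a critical point there are at least two equally spaced directions of steepest ascent. None is tangent to the circle, so one points into the disc. Hence $u_*\in\partial\Omega$, and Theorem 1 applies. ∎

**Corollary 4.** For every metric considered here, $b_{\rm conv}=1/v^2+O(1)$ as $v\to0$, whereas Eq. (5) converges for $b$ above a threshold that is $O(1/v)$.

*Proof.* For a fixed small $\rho$, $\mu(\rho)=O(w)$. At $u=-t/w$ we have $H=w^2[(1-2t)/t^2+O(1/w)]$, which has a local minimum $-w^2+O(w)$ near $t=1$. For large $w$ this point lies in $\Omega$, so it is $u_-$. ∎

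## III. Deflection angles in the four spacetimes

Three of the metrics have $A=1/B=1-\Phi$ and $C=r^2$. For these, $W=(1-\Phi)^{-1/2}$ and $N=1+w\Phi/(1-\Phi)$. The binomial theorem turns Eq. (3) into
$$I_n=c_n\sum_{j=0}^np_{nj}\,[u^n]\Phi^j,\qquad p_{nj}=\sum_{i=0}^j\binom{n/2}{i}\binom{j-1/2}{j-i}w^i. \tag{6}$$
Suppose that $0<\Phi<1$ and $u\Phi'\le\Phi$ at a circular orbit. The orbit equation is $wu\Phi'=2A(1+\epsilon\Phi)$, and $w\Phi\le1+\epsilon\Phi\le w$. It follows that at the orbit
$$u\Phi'\le2A,\qquad A\le\tfrac12,\qquad N\ge2w-\epsilon>\epsilon. \tag{7}$$
We write $u_c=1/r_c$ for the critical orbit and $b_c^2=H(u_c)$. For a black hole, $b_c^2$ is the minimum of $H$ outside the horizon, and the scattered rays are those with $b>b_c$.

### A. Deflection in the Bardeen spacetime

Here $\Phi=2/F$ with $F=(1+g^2u^2)^{3/2}/u$ and $g>0$. There is a horizon for $g^2\le16/27$. Eq. (6) gives
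$$I_n=c_n\sum_{j+2k=n}2^j\,p_{nj}\binom{-3j/2}{k}g^{2k}. \tag{8}$$
For example, the charge term of $I_3$ is $-2g^2(1+3w)$, as in Ref. [1].

Let $\rho_0$ be the smallest modulus of a zero of $A$. The squares $Z=g^2u^2$ of these zeros solve $(1+Z)^3=4Z/g^2$. The three roots have product $-1$, and one is less than $-1$, so another has $|Z|<1$. For one sign of $u$, that root is a zero of $A$. Thus $\rho_0<1/g$, and Lemma 3 applies in $|u|<\rho_0$. Since $\mu\to\infty$ at both ends of $(0,\rho_0)$, it has a minimum at some $\rho_*$.

**Theorem 5.** For every $g$ and $0<v\le1$,
$$b_{\rm conv}=\max(b_*,b_-),\qquad b_*^2=\min_{\rho<\rho_0}\max_{|u|=\rho}|H|,\qquad b_-^2=\max_{-\rho_*\le u<0}(-H). \tag{9}$$
Eq. (5) converges for $b>b_*$. Moreover:

(a) If there is a circular orbit of the given energy outside any horizon, then $b_*=b_c$, the value for the outermost such orbit. Otherwise $b_*^2=|H(u_*)|$ at a nonreal critical point.

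(b) For every black hole there is a velocity $v_*$, with $1/5<v_*<1/4$, such that $b_{\rm conv}=b_c$ for $v\ge v_*$ and $b_{\rm conv}=b_->b_c$ for $v<v_*$.

*Proof. Step 1: a property of $F$.* For $\rho<\rho_0$ and $F_0>0$, let $d(\theta)=|F(\rho e^{i\theta})-F_0|^2$. We claim:

> (P) $d$ attains its minimum on $[0,\pi]$ at exactly one point. This point is not $\pi$, and it is $0$ if $d''(0)\ge0$.

Write $gu=te^{i\theta}=\sinh(\sigma+i\phi)$ with $|\phi|<\pi/2$, and let $R=|1+g^2u^2|$. Then $\cosh2\sigma=t^2+R$, and $\sigma$ has the sign of $\cos\theta$. Also
$$\sqrt{1+g^2u^2}=t(\cos\theta\coth\sigma+i\sin\theta\tanh\sigma).$$
From $uF'=(2g^2u-1/u)\sqrt{1+g^2u^2}$ one finds
$$\operatorname{Im}(uF')=g\sin2\theta\,\frac{1+2t^2\cosh2\sigma}{\sinh2\sigma},\qquad \operatorname{Im}(\bar F\,uF')=3g^2R\sin2\theta.$$
Therefore
$$d'(\theta)=2g\sin2\theta\Big[F_0\,\frac{1+2t^2\cosh2\sigma}{\sinh2\sigma}-3gR\Big].$$
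On $(0,\pi/2)$ both $R$ and $\sigma$ decrease, so the bracket increases strictly to $+\infty$. On $(\pi/2,\pi)$ the bracket and $\sin2\theta$ are both negative, so $d'>0$. This proves (P).

*Step 2: the radius.* We have $N=(F+2\epsilon)/(F-2)$. For any $\nu>1$,
$$(\nu^2-|N|^2)\,|F-2|^2=(\nu^2-1)\,|F-F_0|^2+\text{const},\qquad F_0=\frac{2(\nu^2+\epsilon)}{\nu^2-1}>0. \tag{10}$$
Take $\nu=\max_{|u|=\rho_*}|N|$, which exceeds $N(0)=1$. The maxima of $|H|$ on that circle are then the minima of $d$. Property (P) and Lemma 3 give Eq. (9), and $u_*$ is not negative.

*Step 3: the critical orbit.* Let $\rho>0$ lie outside any horizon, with $H'(\rho)=0$ and $H''(\rho)\ge0$. This covers the outermost circular orbit and, for a black hole, the global minimum of $H$.

Since $N'(\rho)=2N/\rho>0$, we have $F'(\rho)<0$. Now
$$\frac{uF'}F=-1+\frac{3Z}{1+Z}, \tag{11}$$
so $Z(\rho)<1/2$, and the real part of Eq. (11) is negative throughout $|u|\le\rho$. Hence $\arg F$ decreases strictly along circles, and $F$ is positive only on the positive axis. There $F>2$, so $\rho<\rho_0$.

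The function $\ln|H|$ is harmonic, so $H''(\rho)\ge0$ implies $\partial_\theta^2|N|\le0$ at $\theta=0$. Eq. (10) with $\nu=N(\rho)$ gives $d''(0)\ge0$, and (P) gives $\mu(\rho)=H(\rho)$.

By the three circles theorem, $\ln\mu$ is convex in $\ln\rho$. It lies above $\ln H$ and touches it at a stationary point, so that point minimizes $\mu$. Thus $b_*^2=H(\rho)$. If there is no circular orbit, $u_*$ cannot be positive, so it is nonreal. This proves (a).

*Step 4: the threshold.* Wherever $A>0$, the quantity $H/\epsilon=r^2/(\epsilon A)+r^2\Phi/A$ decreases strictly with $\epsilon$. So does $b_c^2/\epsilon$. Hence if $-H(u)>b_c^2$ at some $u\in[-u_c,0)$, this persists at the same $u$ for all larger $\epsilon$.

That point stays in $|u|<u_c$, because $-N(u)<\epsilon<N(u_c)$ by Eq. (7). The values of $\epsilon$ with $b_->b_c$ therefore form an open half-line.

To locate its end, note that for a black hole
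$$|F-1/u|\le|u|\qquad\text{for real } |u|\le u_c. \tag{12}$$
This follows from $(1+Z)^{3/2}-1\le\frac32Z(1+Z/4)\le\frac{27}{16}Z$ for $Z\le1/2$. Since $F>2$ for $r\ge r_c$, Eq. (12) forces $r_c>1$.

Now $H=r^2+2wr^2/(F-2)$, with $F\ge r$ on the positive axis. Therefore
$$\tfrac{27}2w\le\frac{2wr_c^3}{(r_c-1)^2}<b_c^2\le H(1/4)\le16+16w.$$
At $u=-1/s$ we have $-H=-s^2+2ws^2/(|F|+2)$.

- Let $w=16$. For $s\le9$, $-H<32s-s^2\le207$. For $s\ge9$, $s^2/(|F|+2)\le s^2/(s+17/9)<s-3/2$, so $-H<208$. Thus $b_-^2<216<b_c^2$.
- Let $w=25$ and $s=24$. Then $-H>576\,(50/27-1)>416\ge b_c^2$.

This proves (b). ∎

When $b_*=b_c$, the constant in Eq. (4) obeys $W_0\le A(r_c)^{-1/2}$, because $W^2=(N+\epsilon)/w$.

### B. Deflection in the Hayward spacetime

Here $\Phi=2/F$ with $F=1/u+2l^2u^2$. There is a horizon for $l^2\le16/27$. The coefficients are
$$I_n=c_n\sum_{j+3k=n}2^{j+k}\,p_{nj}\binom{-j}{k}l^{2k}. \tag{13}$$
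The charge term of $I_4$ is $-\frac{3\pi}4l^2(1+4w)$, as in Ref. [1].

**Theorem 6.** Theorem 5, including the bounds on $v_*$, holds for the Hayward spacetime for every $l$.

*Proof.* Let $l\neq0$. The zeros of $A$ solve $2l^2u^3-2u+1=0$. Their product has modulus $1/(2l^2)$, and the negative one has $2l^2|u|^3>1$. Hence $2l^2\rho_0^3<1$, and Lemma 3 applies in $|u|<\rho_0$.

In this case
$$d=\text{const}+4l^2\rho\cos3\theta-2F_0\Big(\frac{\cos\theta}\rho+2l^2\rho^2\cos2\theta\Big).$$
This is a cubic in $\cos\theta$ with positive leading coefficient. It has at most one local minimum for $-1<\cos\theta\le1$, the endpoint included. It has no interior one if $d''(0)\ge0$. Finally,
$$d(\pi)-d(\pi/3)=3F_0(1-2l^2\rho^3)/\rho>0.$$
This proves (P). For $l=0$, $d$ is a decreasing linear function of $\cos\theta$ and (P) is immediate.

Eq. (11) holds with $Z=2l^2u^3$. Eq. (12) holds because $2l^2u_c=[(2l^2)^2Z(u_c)]^{1/3}<8/9$ for a black hole. Steps 2–4 now apply unchanged. ∎

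### C. Deflection in the JNW spacetime

With $z=2u/\lambda$ and $0<\lambda<1$, the metric is $A=1/B=(1-z)^\lambda$, $C=r^2(1-z)^{1-\lambda}$. Then
$$W=(1-z)^{-1/2},\qquad N=w(1-z)^{1-2\lambda}-\epsilon(1-z)^{1-\lambda}. \tag{14}$$
Expanding Eq. (3) in $w$ gives
$$I_n=c_n\Big(\frac2\lambda\Big)^n\sum_{i=0}^n\binom{n/2}{i}w^i\sum_{j=0}^i(-1)^{i-j}\binom ij\binom{\frac{n-1}2+\lambda(\frac n2+j)}{n}. \tag{15}$$

For light, the double sum reduces to $\binom{(\lambda+1/2)n-1/2}{n}$. Stirling's formula, with the reflection formula when $\lambda<1/2$, gives
$$b_{\rm conv}=\frac1\lambda\,(2\lambda+1)^{\lambda+1/2}\,|2\lambda-1|^{1/2-\lambda}\qquad(v=1).$$
This equals $b_c$ for $\lambda>1/2$. It remains positive for $\lambda<1/2$, where there is no photon sphere.

For $v<1$, put $1-z=e^{-2s}$ and $s=\sigma+i\tau$, and consider the strip $S:|\tau|<\pi/2$. The angle $I(b)$ does not depend on the radial coordinate, so we may use $\lambda s$ in place of $u$. Then $W=s/\sinh s$ and
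$$H=\frac{e^{2\lambda s}(we^{2\lambda s}-\epsilon)}{\lambda^2\sinh^2s},\qquad L\equiv\frac{d\ln H}{ds}=3\lambda+\lambda\coth\lambda(s-s_0)-2\coth s, \tag{16}$$
where $s_0=\ln(\epsilon/w)/(2\lambda)<0$.

**Theorem 7.** Let $v<1$. Let $s_*$ be the smallest positive zero of $L$ if there is one, and otherwise its unique zero with $0<\tau<\pi/2$. Then
$$b_{\rm conv}=\max(b_*,b_-),\qquad b_*^2=|H(s_*)|,\qquad b_-^2=\max_{s<0}(-H).$$
Eq. (5) converges for $b>b_*$.

*Proof. Step 1: the negative axis.* On $(s_0,0)$ we have $L>0$. For $t=s_0-s>0$, $L$ runs from $-\infty$ to $2\lambda+2$ as $t$ increases. At any zero, $\lambda\coth\lambda t>2\coth|s|$, so
$$\frac{dL}{dt}=\lambda^2(\coth^2\lambda t-1)-2(\coth^2s-1)>0.$$
Thus there is exactly one negative zero $s_-$. It is a nondegenerate maximum of $-H$ along the axis.

In the upper half of $S$ choose the branch
$$\arg H=2\lambda\tau+\arg(we^{2\lambda s}-\epsilon)-2\arg\sinh s,$$
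with both arguments on the right in $[0,\pi]$. A path of steepest ascent of $|H|$ from $s_-$ into this half strip has $\arg H=-\pi$. It cannot end at any of the following places:

- on $(0,\infty)$ or $(s_0,0)$, where $\arg H$ is $0$ or $-2\pi$;
- on the upper edge, where $\arg H>-\pi$;
- on $(-\infty,s_0]$ or at the left end, where $|H|\le b_-^2$;
- at the right end, where $H\to0$ if $\lambda<1/2$, and $\arg H\to(4\lambda-2)\tau\ge0$ otherwise.

So the path ends at the pole $s=0$. Consequently $s_-\in\Omega$ whenever $b_->b_0$, for both choices of $\Omega$ below.

*Step 2: $\lambda\ge1/2$.* By Eq. (14), $N$ has nonnegative Taylor coefficients in $z$, and the first two are positive. On each circle $|z|=\text{const}<1$, the maximum of $|H|$ is therefore attained only on the positive axis. There $H$ is strictly convex, and its derivative tends to $\mp\infty$ at $z=0,1$. Lemma 3 applies at its unique minimum.

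*Step 3: $\lambda<1/2$.* On the upper edge of $S$, $\coth s$ is real and $\operatorname{Im}L<0$. On the lower edge $\operatorname{Im}L>0$. The limits of $L$ at the left and right ends are $2\lambda+2>0$ and $4\lambda-2<0$. So $L$ winds once around the origin along the boundary.

Since $L$ has two poles in $S$, it has three zeros. Besides $s_-$, they are either a conjugate pair or two positive numbers $s_1\le s_2$. If $s_1<s_2$, then $s_2$ is a nondegenerate maximum of $H$ along the axis.

Take $D=S$, and let $b_0$ be the infimum of the $b$ for which $\Omega_b$ has compact closure in $S$. It is positive because $H$ has no zero on $[0,i\pi/2]$. The set $\Omega$ is bounded because $H\to0$ at both ends. It stays away from the edges, because $|H|$ increases outwards near them. Thus $\bar\Omega$ is compact in $S$.

Near a regular point of $\partial\Omega$, the set $\{|H|\ge b_0^2\}$ is contained in $\bar\Omega$. The same is true near a real critical point that is a nondegenerate maximum of $|H|$ along the axis, since its two ascending sectors are mirror images.

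If all boundary points were of these two kinds, $\bar\Omega$ would have a compact neighbourhood in $S$ with $|H|<b_0^2$ on its boundary. This contradicts the definition of $b_0$. Hence $s_*\in\partial\Omega$, so $b_0=b_*$, and Theorem 1 completes the proof. ∎

For $\lambda\ge1/2$ we have $b_*=b_c$. The monotonicity of $H/\epsilon$ then gives a single threshold velocity, as in the Bardeen case.

### D. Deflection in the EBI spacetime

Let $q>0$ be the charge and $\beta$ the Born-Infeld parameter, and put $a=\sqrt{\beta q}$ and $z=au$. Define
$$f(z)=\frac1{1+\sqrt{1+z^4}},\qquad h(z)=\int_0^1f(tz)\,dt=\sum_{k\ge0}\binom{1/2}{k+1}\frac{z^{4k}}{4k+1}.$$
The metric of Ref. [1] then has
$$\Phi=2u(1-q^2uh),\qquad u\Phi'=2u[1-q^2u(h+f)]. \tag{17}$$
Its coefficients are
$$I_n=c_n\sum_{i+j+4k=n}2^j\,p_{nj}\binom ji(-q^2)^i(\beta q)^{2k}\,[z^{4k}]h^i. \tag{18}$$
The first term containing $\beta$ is $\frac\pi{128}(1+6w)q^4\beta^2$ in $I_6$, as in Ref. [1].

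**Theorem 8.** Assume either (i) $q\le1$ and $a\le r_c$, or (ii) $q^2\le5/8$ with $\beta$ arbitrary. For $q\le1$, the condition $a\le r_c$ holds whenever $\beta q\le4$. Then for every $v$,
$$b_{\rm conv}=\max(b_c,b_-,b_B),\qquad b_-^2=\max_{-u_c\le u<0}(-H).$$
Here $b_B=0$ if $a\le r_c$, and otherwise
$$b_B^2=\max\{|H(e^{i\pi/4}/a)|,\ |H(e^{3i\pi/4}/a)|\}.$$
Eq. (5) converges for $b>\max(b_c,b_B)$.

*Proof. Step 1: basic bounds.* The metric is holomorphic off the four cuts $z^4\le-1$. Since $\operatorname{Re}\sqrt{1+z^4}\ge0$, both $|f-\frac12|$ and $|h-\frac12|$ are at most $\frac12$. For $|z|\le1$, the series gives
$$|h-\tfrac12|\le\tfrac1{40}+\tfrac19\cdot\tfrac38=\tfrac1{15}.$$
On the cuts $|f|=|z|^{-2}$, so there
$$|h|\le\frac1{|z|}\Big(\frac{47}{30}-\frac1{|z|}\Big)<0.62.$$

On the positive axis $0<f,h\le\frac12$. Thus $A\le(1-u)^2$, and there is a horizon at some $u\le1$. The first inequality in Eq. (7) gives $1-3u_c+2q^2u_c^2\ge0$. Hence $u_c\le1/2$, and $u_c\le2/5$ in case (ii).

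Let $D$ be the disc $|u|<u_c$ with the cuts removed. On $\bar D$, the quantity $\kappa=q^2|u|$ is at most $1/2$ in case (i) and at most $1/4$ in case (ii).

*Step 2: the circle.* Write $u=\rho e^{i\theta}$, $t=a\rho$ and $\gamma=\cos\theta$. Then
$$\Phi(\rho)-\operatorname{Re}\Phi(u)=2\rho\,(1-\gamma-\kappa\Delta),\qquad \Delta=h(t)-\operatorname{Re}[e^{2i\theta}h(z)].$$
We show that this is nonnegative.

Let $|\theta|<\pi/4$. The function $\omega=z^2f$ satisfies $1/\omega-\omega=2/z^2$ and $\omega(t)\le|\omega(z)|<1$. Taking real parts,
$$\operatorname{Re}\omega=\frac{2\cos2\theta}{t^2(|\omega|^{-2}-1)}\ge\omega(t)\cos2\theta.$$
Averaging along the ray gives $\Delta\le h(t)(1-\cos2\theta)\le2(1-\gamma)$, which suffices.

Let $|\theta|\ge\pi/4$. Then $\Delta\le1-\gamma^2+|h-\frac12|$. This is at most $2(1-\gamma)$ in case (i), since $(1-\gamma)^2>1/15$. It is at most $4(1-\gamma)$ in case (ii), since $(1-\gamma)(3-\gamma)>1/2$.

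As $\Phi$ increases on $(0,u_c]$, we conclude that $\operatorname{Re}A\ge A(r_c)>0$ on $\bar D$. So $W$ is holomorphic and nonzero in $D$. Also $N=w/A-\epsilon$ lies in the disc with diameter $[-\epsilon,N(u_c)]$. By Eq. (7), $|H|\le b_c^2$ on $|u|=u_c$.

*Step 3: the cuts.* These matter only in case (ii) with $a>r_c$. We have
$$\frac{uN'}N=\frac{u\Phi'}\Phi\Big(\frac1{1-\Phi}-\frac1{1+\epsilon\Phi}\Big).$$
Both fractions in parentheses lie on the image of the line $1+\mathbb R\Phi$ under inversion. This is a circle of diameter $|\Phi|/|\operatorname{Im}\Phi|$. Therefore
$$\Big|\frac{uN'}N\Big|\le\frac{|u\Phi'|}{|\operatorname{Im}\Phi|}=\frac{|e^{-i\theta}-\kappa(f+h)|}{1/\sqrt2\mp\kappa\operatorname{Re}h}\qquad\text{for }\theta=\frac\pi4,\ \frac{3\pi}4.$$

- For $\theta=\pi/4$, the numerator is at most $|e^{-i\pi/4}-\kappa|+\kappa<1.1$, and the denominator exceeds $0.55$.
- For $\theta=3\pi/4$, the numerator is at most $|e^{-3i\pi/4}-\kappa/2|+1.12\kappa<1.38$, and the denominator is at least $1/\sqrt2$.

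Hence $|uN'/N|<2$, and $|H|$ decreases strictly outwards on both sides of every cut. So $|H|\le b_0^2$ on $\partial D$ with $b_0=\max(b_c,b_B)$, and $\Omega=\{u\in D:|H|>b_0^2\}$.

*Step 4: sharpness.* If $b_->b_0$, Theorem 1(a) applies. Otherwise, if $b_0=b_c$, the critical point $u_c$ lies on $\partial\Omega$.

In the remaining case $b_0=b_B$, the radial segment just before the relevant branch point lies in $\Omega$. At that branch point $dy/du$ has a finite nonzero limit. But $G=W/(1-uN'/2N)$ contains $\sqrt{1+z^4}$ with a nonzero coefficient, by Eq. (17). So $dG/dy$ is unbounded, and Theorem 1(b) applies. ∎

In case (ii), $b_B/a\to1$ as $\beta\to\infty$ at fixed $q$ and $v$, while $b_c$ stays bounded. For large $\beta$, even the series for light therefore diverges far outside the photon sphere.

## IV. Discussions

Eqs. (8), (13), (15) and (18) extend the expansions of Ref. [1] to all orders. Theorems 5–8 replace the numerical evidence for their validity by exact convergence radii. The coefficients show no change when a horizon or photon sphere disappears, as noted in Ref. [1]. The singularity that limits the series does change: when the circular orbit disappears it moves off the real axis, and the series still has a finite radius.

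The Schwarzschild limit illustrates the low velocity effect. The critical values of $H$ are
$$b_c^2,\ -b_-^2=\tfrac12\Big[8+20w-w^2\pm\sqrt{w(w+8)^3}\Big].$$
Thus $v_*^{-2}=10+6\sqrt3$, or $v_*\approx0.221$. At $v=0.1$, rays are scattered for $b>40.2$, but the series converges only for $b>98.0$. Eq. (5) covers the whole gap, using the same coefficients and the single number $b_-$.

The velocity plots of Ref. [1] use $b=10$, where the effect cannot be seen. For Bardeen and Hayward black holes, $v<v_*$ requires $b_c^2>216$, so such rays are already captured.

The arctangent in Eq. (5) resembles the quasi-Keplerian scattering angle of post-Newtonian theory [18]. Its prefactor is the even part of the series, which continues to the periastron advance [5]. What Theorem 2 adds is an exact separation whose two series converge down to $b_0$. For Bardeen and Hayward black holes, and for JNW with $\lambda\ge1/2$, this means every scattered ray at every velocity.

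One case remains incomplete. For EBI parameters outside Theorem 8, we have the exact radius only for sufficiently slow rays, through Corollary 4. At other velocities, Lemma 3 gives a guaranteed domain of convergence that need not be the largest one. Finite source distances and rotating lenses are natural further extensions.

## Appendix: Proof of the resummation formula

For $|x|<1/b_0$, let $u_1,u_2\in\Omega$ be the two solutions of $1/H=x^2$. The symmetric functions $\Sigma=(u_1+u_2)/2$ and $\Pi=-u_1u_2$ are holomorphic in $x^2$. We have $\Sigma=O(x^2)$ and $\Pi=x^2+O(x^4)$, and $\Pi$ has no other zero. Hence $P=\sqrt\Pi=x+\dots$ and $T=\Sigma/P$ are odd holomorphic functions of $x$. Put $Q(u)=(u-u_1)(u-u_2)$.

Fix $b'\in(b_0,b_-)$, and let $\Gamma$ be the outer boundary of $\Omega_{b'}$. Its interior lies in $D$, because $D$ is simply connected. For $|x|<1/b'$ define on $\Gamma$
$$d\mathcal M=\frac1{2\pi i}\,\frac{W(\zeta)\,d\zeta}{\zeta\sqrt{1-x^2H(\zeta)}},\qquad K(x)=\oint_\Gamma d\mathcal M.$$
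The function $K$ is holomorphic in this disc. Expanding the square root and using $c_{2k}=\pi4^{-k}\binom{2k}k$ gives $\pi K=\sum_kI_{2k}x^{2k}$.

Now take $x>0$ small. The function $E=(u^2-x^2N)/Q$ is holomorphic and close to 1 on and inside $\Gamma$. Cauchy's formula for $W/\sqrt E$, inserted in Eq. (2), gives
$$I=\oint_\Gamma Y(\zeta)\,d\mathcal M,\qquad Y(\zeta)=2\int_0^{u_1}\frac{\sqrt{Q(\zeta)}\,du}{(\zeta-u)\sqrt{-Q(u)}},$$
where $\sqrt{Q(\zeta)}\sim\zeta$ at infinity. Direct integration gives $Y(\infty)=\pi+2\arctan T$. The identity
$$\partial_\zeta\frac{\sqrt{Q(\zeta)}}{(\zeta-u)\sqrt{-Q(u)}}=\partial_u\frac{\sqrt{-Q(u)}}{(\zeta-u)\sqrt{Q(\zeta)}}$$
gives $Y'(\zeta)=-2P/(\zeta\sqrt{Q(\zeta)})$. Therefore
$$I=K\,(\pi+2\arctan T)+2P\oint_\Gamma d\mathcal M\int_\zeta^\infty\frac{d\eta}{\eta\sqrt{Q(\eta)}}. \tag{19}$$
The inner integral runs outside $\Gamma$ and is single valued. Since $u_1$ and $u_2$ stay inside $\Gamma$, the last term is odd and holomorphic for $|x|<1/b'$.

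It remains to treat $\arctan T$. The function $1+T^2=(u_1-u_2)^2/(4\Pi)$ vanishes only at $x=\pm i/b_-$. At $x=i/b_-$ we have $\Sigma=u_-$ and $P=i|u_-|$, because $P/x>0$ for real $x^2$. Thus $T=i$ there if $u_-<0$, and $T=-i$ if $u_->0$.

Both zeros of $1+T^2$ are simple, since $u_-$ is a simple critical point. For $u_-<0$, the functions $T'/(1+T^2)$ and $b_-/(1+b_-^2x^2)$ consequently have the same poles and residues. So $\arctan T-\arctan(b_-x)$ is odd and holomorphic for $|x|<1/b_0$.

Letting $b'\to b_0$ in Eq. (19), we find that $K$ and the odd function
$$I-K\,[\pi+2\arctan(b_-x)]$$
extend holomorphically to $|x|<1/b_0$. The Taylor coefficients of the latter are the $J_k$. Since $I$ is real-analytic for $0<x<1/b_0$, Eq. (5) holds on that whole interval. ∎
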